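\documentclass[a4paper,12pt]{amsart}

\usepackage{amssymb,amsmath,amsthm,mathrsfs,hyperref,microtype,enumitem}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\def\CB{{\mathscr B}}
\def\CF{{\mathscr F}}
\def\CG{{\mathscr G}}
\def\CH{{\mathscr H}}
\def\CK{{\mathscr K}}
\def\CY{{\mathscr Y}}
\def\E{{\mathbb E}}
\def\N{{\mathbb N}}
\def\T{{\mathbb T}}
\def\Z{{\mathbb Z}}
\def\out{\operatorname{out}}
\def\cd{\check\delta}

\begin{document}

\title[Simplicial approximation without subdivision]{Simplicial approximation without subdivision and the limits of coskeletality}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section{Introduction}

The Catalan simplicial set $\mathbb C$ of Buckley, Garner, Lack and Street~\cite{BGLS} is the nerve of a monoidal poset with two elements. It is \emph{degreewise finite}, meaning that it has finitely many simplices in each dimension, and it is $2$-coskeletal, so that a finite table determines it. Those authors show that simplicial maps from $\mathbb C$ to the nerve of $\mathrm{Cat}$ are skew-monoidal categories, and Buckley~\cite{Buckley} goes one dimension higher. Two things happen in these results. A weak structure is captured by strict maps between simplicial sets which are not Kan complexes, and all of its coherence is generated by coskeletality. We shall show that the first phenomenon is completely general for maps from the nerve of a finite $p$-group to a degreewise finite simplicial set. We shall then deduce that the second has a limit, which excludes the classifying spaces of $K$-theory and of stable cohomotopy.

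Let $BG$ be the nerve of a finite $p$-group $G$. To represent a continuous map $|BG|\to|Y|$ combinatorially, one expects either to subdivide the source, more and more finely as the dimension grows, or to replace $Y$ by a Kan complex. Our main result, Theorem~\ref{thm:main}, says that neither is necessary:
\begin{quote}
\emph{If $Y$ is any degreewise finite simplicial set, then every map from $BG$ to the $p$-profinite completion of $Y$ is homotopic to one induced by a semisimplicial map $BG\to Y$.}
\end{quote}
Here a \emph{semisimplicial map} is a family of functions on simplices which commutes with the face operators. It follows that:
\begin{itemize}[nolistsep]
\item[(a)] if $Y$ is simply connected, then every continuous map $|BG|\to|Y|$ is homotopic to a semisimplicial one;
\item[(b)] a class in $H^*(Y;\mathbb F_p)$ is nilpotent just when it becomes nilpotent along every semisimplicial map $BV\to Y$ with $V$ an elementary abelian $p$-group;
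\item[(c)] if $Y$ is coskeletal, then there are only finitely many homotopy classes of maps from $BG$ to its completion, and nilpotence in $H^*(Y;\mathbb F_p)$ is decidable; and
\item[(d)] none of $BO$, $BU$, $BPL$, $B\mathrm{Top}$ and $Q_0S^0$ is homotopy equivalent to a degreewise finite coskeletal simplicial set, or even to a retract of one.
\end{itemize}
Thus no system of finitely many labels and finitely many local rules, however chosen, classifies stable vector bundles in all dimensions.

Results of this kind are known for targets of a special form. When $Y$ is the nerve of a finite group, (b) is Quillen's detection theorem~\cite{Quillen}, and the main result belongs to the description of maps between classifying spaces begun by Dwyer and Zabrodsky~\cite{DZ}. Broto, Levi and Oliver~\cite{BLO} prove the corresponding statement for nerves of linking systems. When $Y$ is finite dimensional, every map from $BG$ is null by Miller's theorem~\cite{Miller}. For a general space, Lannes~\cite{Lannes} and Morel~\cite{Morel} describe maps from $BV$ in terms of cohomology, but their description does not produce simplices of a given model. We use their theory as an input.

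A general $Y$ has no composition law and no horn fillers, so there is no group in sight to receive a homomorphism from $G$. We find the missing groups by sampling. A point of $|Y|$ is a probability distribution on the vertices of a simplex, and repeated sampling from it yields a random infinite simplex. The laws of such random structures form a compact space. In Section~\ref{sec:laws} we choose a law near which the given map is concentrated, and enlarge it until it satisfies a probabilistic Kan condition and has no cocycles left to trivialise. In Section~\ref{sec:free} we prove a Hurewicz theorem for such a law: the first obstruction to generating it freely, one face at a time, would be a compact group, and would give a further cocycle. In Section~\ref{sec:main} free generation produces a random map from $BG$, and Ramsey's theorem removes the randomness.

Several of the ideas have sources elsewhere. The random structures are the exchangeable arrays of Aldous and Hoover, for which see~\cite{Kallenberg}. Proposition~\ref{prop:kan} imitates Kan's functor $\mathrm{Ex}$, and Proposition~\ref{prop:spectral} follows the spectral treatment of graph limits, as in~\cite{LS}. The repeated filling of small cocycles in Proposition~\ref{prop:cocycle} is modelled on Gromov's proof of his overlap theorem~\cite{Gromov}. That failures of amalgamation are governed by groups is familiar in stability theory~\cite{Hrushovski,GKK}, and our extraction of an abelian group is a measurable form of the group configuration argument of~\cite{CPS}.

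\section{Completions and large $G$-spaces}\label{sec:large}

Throughout, $p$ is a prime, $G$ is a finite $p$-group, and $H^*$ denotes cohomology with coefficients in $\mathbb F_p$ unless others are shown. We write $EG$ for the simplicial set with $EG_k=G^{k+1}$, on which $G$ acts diagonally, and put $BG=EG/G$. A semisimplicial map induces a map of fat realisations, and hence a homotopy class of maps of ordinary realisations. A simplicial set is \emph{$r$-coskeletal} if maps into it extend uniquely from $\partial\Delta^n$ to $\Delta^n$ for $n>r$, and \emph{coskeletal} if this holds for some $r$.

A \emph{finite $p$-space} has finitely many components, each with finitely many non-trivial homotopy groups, all of them finite $p$-groups. The \emph{$p$-profinite completion} $\widehat X$ of a space $X$ is the pro-space formed by all maps $X\to P$ to finite $p$-spaces. It has the same cohomology as $X$. Since the spaces $\mathrm{Map}(BG,P)$ are again finite $p$-spaces, we have $[BG,\widehat X]=\lim\,[BG,P]$. We need four known facts.
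\begin{itemize}
\item[(P1)] Completion preserves finite homotopy colimits, and so does the endofunctor $\mathrm{Map}(BG,-)$ of $p$-profinite spaces. This is the profinite form of the Sullivan conjecture. For $G=\Z/p$ it expresses the exactness of Lannes' functor $T$~\cite{Lannes,Morel}; for general $G$ it is the atomicity theorem of~\cite{Lurie}.
\item[(P2)] Completion preserves a homotopy pullback $X\times_BE$ if $B$ is connected, $\pi_1B$ is a finite $p$-group, and the fibre of $E\to B$ has finite cohomology in each degree. This is the Eilenberg--Moore theorem~\cite{Dwyer,Lurie}.
\item[(P3)] If $V$ is an elementary abelian $p$-group, then $[BV,\widehat X]$ is the set of maps $H^*X\to H^*BV$ of unstable algebras~\cite{Lannes,Morel}. A class in $H^*X$ is nilpotent if its images under all such maps are nilpotent~\cite{HLS}.
\item[(P4)] If $X$ is simply connected and of finite type, then $[BG,X]\to[BG,\widehat X]$ is a bijection. This follows from the arithmetic square; see~\cite{Miller}.
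\end{itemize}

Let $O$ be a $G$-space, with Borel construction $O_{hG}$. We call $O$ \emph{large} if $\widehat{O_{hG}}\to BG$ has a section up to homotopy. This holds, for example, if $O$ has a homotopy fixed point, or if it is mod~$p$ acyclic. Replacing $O$ by the realisation of its singular complex does not affect largeness, and we do so without comment whenever we need a CW complex.

\begin{proposition}\label{prop:large}
Let $O$ be a large $G$-space.
\begin{itemize}[nolistsep]
\item[(i)] Every finite cover of $O$ by invariant open sets has a large member.
\item[(ii)] There is no $G$-map $O\to G/H$ with $H\neq G$.
\item[(iii)] Let $\kappa\colon O\to B$ be any map to a simply connected space of finite type. Then there is a $G$-map $O'\to O$ such that $O'$ is large and $\kappa$ is null on $O'$.
\end{itemize}
\end{proposition}

\begin{proof}
Part (i) follows from (P1), and (ii) holds because $BH\to BG$ has no section. For (iii), let $B^G$ be the space of functions $G\to B$, and consider the $G$-map $O\to B^G$ sending $x$ to $g\mapsto\kappa(gx)$. Let $O'$ be its homotopy fibre over a constant function. Then $O'_{hG}$ is the homotopy pullback of
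\[
O_{hG}\longrightarrow (B^G)_{hG}\longleftarrow BG ,
\]
and by (P2) it remains so after completion. The completion of the middle term is the system of the $(P^G)_{hG}$, where $P$ runs over connected finite $p$-spaces under $B$. The space of sections of $(P^G)_{hG}\to BG$ is $P$, so any two sections of the completed middle term are homotopic. Hence a section for $O$ lifts to a section for $O'$.
\end{proof}

\section{Essential laws}\label{sec:laws}

A \emph{signature} is a countable set of symbols, each with an arity $k\ge1$ and a non-empty compact metric space of values. A \emph{structure} on a set assigns a value, called a \emph{label}, to each $k$-ary symbol and each $k$-tuple of distinct elements. The structures on $\N$ form a compact metrisable space. So do the probability measures on that space, in the weak topology, and we call these \emph{laws}.

By \emph{noise} we mean independent uniform variables $\zeta_S\in[0,1]$, one for each non-empty finite $S\subset\N$. A \emph{sampler} assigns to each $k$-ary symbol a measurable function of $2^k-1$ variables, taken up to null sets. It produces a random structure, whose label at $(a_1,\dots,a_k)$ is the value of that function on the noise of the subsets of $\{a_1,\dots,a_k\}$. Samplers carry the topology of convergence in probability. A uniform variable can be split into countably many independent ones, so we may always give a sampler \emph{fresh} noise, independent of that already in use.

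A \emph{family} is a $G$-space $O$ with a continuous map $x\mapsto F_x$ to the space of samplers; no equivariance is assumed. Running all the samplers $F_{gx}$, for $g\in G$, on the same noise gives a random structure $(\ell_g)_{g\in G}$ with one copy of each symbol for each $g$. Its law is the \emph{law at $x$}. From now on all laws are for such multiplied signatures, and an unadorned symbol means its copy for $g=1$. The group acts on structures by $(h\ell)_g=\ell_{gh}$, and the law at $x$ is a continuous equivariant function of $x$.

A family is \emph{large} if $O$ is, and a set of laws \emph{contains} a family if it contains the law at each of its points. We call a law \emph{essential} if each of its neighbourhoods contains a large family. An essential law is $G$-invariant, since the laws of a large family form a non-empty invariant set. It is \emph{exchangeable}, that is, invariant under injections $\N\to\N$, and it is \emph{dissociated}, that is, its restrictions to disjoint sets are independent. Indeed both are closed conditions which hold for all samplers.

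\begin{proposition}\label{prop:exist}
Let $Z$ be a closed set of laws, each neighbourhood of which contains a large family. Then $Z$ contains an essential law.
\end{proposition}

\begin{proof}
A law which is not essential lies in an invariant open set containing no large family. This is clear if the law is invariant. If instead it has stabiliser $H\ne G$, then a neighbourhood of its orbit maps equivariantly to $G/H$, and Proposition~\ref{prop:large}(ii) applies. If finitely many such open sets covered $Z$, their union would contain a large family, contrary to Proposition~\ref{prop:large}(i).
\end{proof}

We shall use this to extend an essential law $\mu$ to a bigger signature. Let $Z$ be a closed set of laws for the bigger signature. Suppose that every large family close enough to $\mu$ can be pulled back along a $G$-map from another large space, and then be given values for the new symbols, so as to lie in $Z$. By compactness, Proposition~\ref{prop:exist} applies to the set of those laws in $Z$ which extend $\mu$. So \emph{$\mu$ has an essential extension in $Z$}.

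Note also that the union of an increasing sequence of essential laws is essential. A basic neighbourhood involves only finitely many symbols, and the others may be given constant values.

A \emph{complex} is a set of finite subsets of $\N$ which is closed under taking subsets. We identify a finite set $T$ with the complex of all its subsets, and write $\partial T$ for the complex of its proper subsets. Given a law, let $\CF(K)$ be the $\sigma$-algebra generated by the labels of tuples lying in some member of $K$; all $\sigma$-algebras are taken modulo null sets. We say that the law is \emph{Kan} if $\CF(K)$ and $\CF(L)$ are conditionally independent given $\CF(K\cap L)$ whenever there is a simplicial retraction $L\to K\cap L$.

\begin{proposition}\label{prop:kan}
Every essential law has an essential extension which is Kan.
\end{proposition}

\begin{proof}
For each non-empty finite $S\subset\N$, let $N_S=\{S\}\times\N$ be a set of \emph{virtual points}, and identify $a\in\N$ with $(\{a\},0)$. Put $N(T)=\bigcup_{S\subset T}N_S$. Take a random structure with the given law on the countable set $N(\N)$. Introduce new $k$-ary symbols which record, at $(a_1,\dots,a_k)$, all the labels on $N(\{a_1,\dots,a_k\})$. The resulting law extends the given one and depends continuously on it.

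The same construction applies to samplers. Indeed, if $Q$ is a finite set of virtual points and $S$ is the least set with $Q\subset N(S)$, we may extract the noise for $Q$ from $\zeta_S$. To index these variables symmetrically, we order $S$ by the values of the $\zeta_{\{a\}}$. This construction is continuous, so the new law is essential.

Now let $\rho\colon L\to K\cap L$ be a retraction, and let $h$ be a bounded function of finitely many labels on $L$. Among the virtual points involved in $h$, move those lying in some $N_S$ with $S\notin K$ to distinct unused points of $N_{\rho S}$ whose second coordinates exceed $n$. This turns $h$ into a function $h_n$ which is $\CF(K\cap L)$-measurable. If $f$ is a bounded function of finitely many labels on $K$, then $\E[fh]=\E[fh_n]$ for large $n$, by exchangeability. So $\E[h\mid\CF(K)]$ is the weak limit of the $h_n$ in $L^2$, and is therefore $\CF(K\cap L)$-measurable.
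\end{proof}

The next two propositions trivialise cocycles, first in degree one and then in higher degrees. For a bounded real function $f$ of the labels on $\{0,1\}$, we write $f(a,b)$ for the same function of the labels on $\{a,b\}$, and put
\[
\square(f)=\E\big[f(0,2)f(0,3)f(1,2)f(1,3)\big].
\]

\begin{proposition}\label{prop:spectral}
Let $\mu$ be essential, let $f$ be a continuous function of the labels on $\{0,1\}$ with $|f|\le1$, and let $0<\theta<1$. In some essential extension of $\mu$ there is a bounded $\CF(\partial\{0,1\})$-measurable function $f_\theta$ with $\E f_\theta^2\le1$ and $\square(f-f_\theta)\le\theta^2$.
\end{proposition}

\begin{proof}
Consider a large family on $O$. Let $K_x$ be the operator on $L^2[0,1]$ whose kernel is the conditional expectation of $f$, at the point $x$, given $\zeta_{\{0\}}$ and $\zeta_{\{1\}}$. It is continuous in $x$ and has Hilbert--Schmidt norm at most $1$. So at most $n=\lfloor4/\theta^2\rfloor$ of its singular values are $\ge\theta/2$. Fix $n|G|+1$ numbers in $[\theta/2,\theta]$. For each $x$, one of them is a singular value of no $K_{gx}$. By Proposition~\ref{prop:large}(i) we may assume that a single number $\eta$ has this property throughout $O$.

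The spectral projections $\Pi_x$ of $K_xK_x^*$ for the eigenvalues above $\eta^2$ now define a complex vector bundle of rank at most $n$. After adding trivial summands it is classified by a map $O\to BU(n)$, which by Proposition~\ref{prop:large}(iii) we may assume null. Projecting a global orthonormal basis gives vectors $\phi_1,\dots,\phi_n$ in the range of $\Pi_x$, continuous in $x$, with $\Pi_x=\sum\phi_i\phi_i^*$. Put $\psi_i=K_x^*\phi_i$. The kernel of $K_x$ is bounded by $1$, and $\phi_i$ is the image under $K_x$ of a vector of norm at most $1/\eta$. Hence $|\psi_i|\le1$ and $|\phi_i|\le2/\theta$ almost everywhere.

Adjoin the $\phi_i$ and $\psi_i$ as unary labels, and let $f_\theta$ be the real part of $\sum\phi_i(0)\overline{\psi_i(1)}$. At the point $x$ this function is the kernel of $\Pi_xK_x$. So $\E f_\theta^2\le1$, while $\square(f-f_\theta)$ is the sum of the fourth powers of the singular values below $\eta$, which is at most $\theta^2$. These are closed conditions on the law, so they hold in an essential extension.
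\end{proof}

Let $\T=\mathbb R/\Z$. A \emph{$k$-cochain} is a measurable $\T$-valued function of the labels, or of the noise, on $\{0,\dots,k\}$. It can be evaluated on any increasing $(k+1)$-tuple, and its coboundary $\delta c$ is the usual alternating sum. We write $\|c\|$ for the expected distance from $c$ to $0$.

\begin{proposition}\label{prop:cocycle}
For each $j\ge2$ there is a constant $C_j$ with the following property. Let $\mu$ be essential, and let $c$ be a $j$-cochain which is a continuous function of the labels and has $\|\delta c\|<\varepsilon$. Then some essential extension of $\mu$ has a $j$-ary $\T$-valued symbol $b$ with $\|c-\delta b\|\le C_j\varepsilon$.
\end{proposition}

\begin{proof}
Call a cochain \emph{small} if its norm is at most $\varepsilon$ times a constant depending only on $j$, and write $\approx$ for equality up to small terms. We may suppose $\varepsilon$ less than any given constant depending on $j$, since otherwise $b=0$ will do. Take a large family on $O$, close enough to $\mu$ that the cochains $c_x$, now functions of the noise, all satisfy $\|\delta c_x\|<\varepsilon$.

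We begin with a filling estimate. Let $w$ be a $k$-cochain of the noise. Adjoin a new first vertex $*$, give $\{*\}$ the constant noise $v$, and give each $\{*\}\cup S$ fresh noise belonging to $S$. Put $h_vw(a_1,\dots,a_k)=w(*,a_1,\dots,a_k)$. Then $w-\delta h_vw=h_v\delta w$ for almost all $v$, and the average of $\|h_v\delta w\|$ over $v$ is $\|\delta w\|$. Thus
\begin{equation}\label{eq:fill}
\text{$w$ is within $\|\delta w\|$ of a coboundary, or of a constant if $k=0$.}
\end{equation}

By \eqref{eq:fill} and continuity, there are a locally finite open cover $(U_\alpha)$ of $O$ and $(j-1)$-cochains $b^0_\alpha$ with $\delta b^0_\alpha\approx c_x$ on $U_\alpha$. We now work with \v Cech cochains of this cover, defined on all tuples of indices with non-empty intersection, and write $\cd$ for their coboundary. For $1\le k\le j-1$ we choose a \v Cech $k$-cochain $b^k$, with values in $(j-1-k)$-cochains, such that
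\[
\cd b^{k-1}+(-1)^k\delta b^k\approx0 .
\]
This is possible by \eqref{eq:fill}, since the previous step gives $\delta\cd b^{k-1}=\cd\delta b^{k-1}\approx0$. In the same way $\cd b^{j-1}\approx\kappa$, where $\kappa$ is a \v Cech $j$-cochain with values in the constants $\T$.

Since $\cd\kappa\approx0$, it lifts to a small real \v Cech cocycle. A partition of unity writes this as $\cd s$, where $s$ is a cochain of uniformly small continuous real functions. So $\kappa-s$ is a cocycle in the sheaf of continuous $\T$-valued functions, and determines a class in $H^{j+1}(O;\Z)$. By Proposition~\ref{prop:large}(iii) we may pull everything back to a large space on which this class vanishes. After refining the cover we then have $\kappa-s=\cd\lambda$, with $\lambda$ continuous. Replace $b^{j-1}$ by $b^{j-1}-\lambda$, which does not change $\delta b^{j-1}$. At each point $x$, the total coboundary of $(b^0,\dots,b^{j-1})$ in the double complex is now $c_x$, up to small terms.

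Let $(\rho_\alpha)$ be a partition of unity subordinate to the cover. At the point $x$, let each vertex $a$ use fresh noise to choose an index $\alpha(a)$, by cutting $[0,1]$ into intervals of lengths $\rho_\alpha(x)$ in a fixed order. Define
\[
b_x(a_0,\dots,a_{j-1})=\sum_{k=0}^{j-1}b^k_{\alpha(a_0)\cdots\alpha(a_k)}(a_k,\dots,a_{j-1}).
\]
This is continuous in probability as a function of $x$. The formula is that of the Alexander--Whitney map, which commutes with coboundaries, and the indices are independent of the remaining noise. Hence $\delta b_x\approx c_x$ for all $x$. This is again a closed condition on the law.
\end{proof}

We call an essential law \emph{saturated} if it satisfies the following three conditions.
\begin{itemize}
\item[(S1)] It is Kan.
\item[(S2)] There is a set of functions $f$, with dense span in $L^2(\CF(\{0,1\}))$, for each of which a function $f_\theta$ as in Proposition~\ref{prop:spectral} exists for every rational $\theta\in(0,1)$.
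\item[(S3)] Let $j\ge2$ and $T=\{0,\dots,j\}$, and let $\chi$ be a $j$-cochain of the labels. Suppose that $\delta\chi=\delta\gamma$ almost surely, where $\gamma$ is a function of the labels on $\partial T$ and of independent noise on $\partial T$. Then $\chi$ is $\CF(\partial T)$-measurable.
\end{itemize}

\begin{proposition}\label{prop:saturated}
Every essential law has a saturated extension.
\end{proposition}

\begin{proof}
We form an increasing sequence of essential laws and take its union. At infinitely many stages we adjoin fresh noise as new labels, and at infinitely many we apply Proposition~\ref{prop:kan}. At the remaining stages we apply Propositions~\ref{prop:spectral} and~\ref{prop:cocycle}. For every signature that occurs, we arrange to treat countable uniformly dense sets of functions $f$ and $c$, with all admissible rational $\theta$ and $\varepsilon$. Then (S2) is clear, and (S1) follows by martingale convergence.

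For (S3), approximate $\chi$ and $\gamma$ to within $\varepsilon$ by continuous functions $\chi'$ and $\gamma'$ involving the labels of some finite stage. In $\gamma'$, use as the independent noise the labels adjoined at a later stage. Then $\chi'-\gamma'$ is a continuous function of labels, and its coboundary has norm $O(\varepsilon)$. So it lies within $O(\varepsilon)$ of $\delta b$ for some symbol $b$. Both $\gamma'$ and $\delta b$ are $\CF(\partial T)$-measurable, and $\varepsilon$ was arbitrary.
\end{proof}

\section{Saturated laws are freely generated}\label{sec:free}

Fix a saturated law. For a finite set $T$, let $\out(T)$ be the complex of all finite sets which do not contain $T$. We say that $T$ is \emph{free} if $\CF(T)$ and $\CF(\out T)$ are conditionally independent given $\CF(\partial T)$. This depends only on the size of $T$, and singletons are free because the law is dissociated. The aim of this section is to show that all non-empty finite sets are free.

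We write $vK$ for the cone on a complex $K$ with apex $v$, and put
\[
\CG_T=\CF(T)\cap\CF(\out T).
\]

\begin{proposition}\label{prop:structured}
The $\sigma$-algebras $\CF(T)$ and $\CF(\out T)$ are conditionally independent given $\CG_T$. For each $v\notin T$ we have $\CG_T\subset\bigvee_S\CG_{vS}$, where $S$ runs over the facets of $T$.
\end{proposition}

\begin{proof}
Sending every vertex outside $T$ to $v$ retracts $\out(T)$ onto $v\partial T$. So the Kan condition, with $K=T\cup v\partial T$ and $L=\out(T)$, gives
\[
\E[f\mid\CF(\out T)]=\E[f\mid\CF(v\partial T)]
\]
for bounded $\CF(T)$-measurable $f$. In particular $\CG_T\subset\CF(v\partial T)$. The left side does not depend on $v$, so for distinct $v,v'\notin T$ it is measurable for both $\CF(vT)$ and $\CF(v'T)$. These are conditionally independent given $\CF(T)$, by the Kan condition again. So the left side is $\CF(T)$-measurable, which proves the first claim.

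The first claim has the following consequence, which we call \emph{replacement}. Let $z$ be an $\CF(\out R)$-measurable variable and let $\CH\subset\CF(\out R)$. If $z$ is measurable for $\CF(R)\vee\CH$, then it is measurable for $\CG_R\vee\CH$. Applying this with $R=vS$, for each $S$ in turn, proves the second claim.
\end{proof}

Thus $T$ is free just when $\CG_T=\CF(\partial T)$.

\begin{proposition}\label{prop:edges}
Sets of size two are free.
\end{proposition}

\begin{proof}
Let $f$ be as in (S2), and let $g,g'$ be functions of the labels on a pair, bounded by $1$. Average the first two vertices over large disjoint sets and apply the Cauchy--Schwarz inequality twice. By exchangeability this gives
\[
\big|\E[(f-f_\theta)(0,1)\,g(0,2)\,g'(1,2)]\big|^4\le\square(f-f_\theta)\le\theta^2 .
\]
The products $g(0,2)g'(1,2)$ span a subspace whose closure contains $L^2(\CG_{\{0,1\}})$, and the $f_\theta$ are bounded in $L^2$. So $\E[(f-f_\theta)h]\to0$ as $\theta\to0$, for all $h\in L^2(\CG_{\{0,1\}})$. If $h$ is orthogonal to $L^2(\CF(\partial\{0,1\}))$, it is therefore orthogonal to every such $f$, and is zero.
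\end{proof}

Now let $j\ge2$, and suppose that all sets of size at most $j$ are free; call these sets \emph{low}. Let $\CB$ be the $\sigma$-algebra generated by the labels on low sets. Freeness gives:
\begin{itemize}
\item[$(*)$] Given the labels on any complex, those on the remaining low sets may be generated in order of size, each from the labels on its boundary and from independent noise.
\end{itemize}
In the rest of this section $S$ denotes a set of size $j$, and $T$ and $R$ denote sets of size $j+1$. Let $\beta_T$ be the collection of labels on $\partial T$. Let $x_T$ be a random variable generating $\CG_T$, given by the same function of the labels for each $T$.

We argue conditionally on $\CB$. By $(*)$, the conditional distribution of $x_T$ depends only on $\beta_T$, and we regard it as a standard probability space $X_T$. We use without comment the standard facts on disintegration and on measurable choice from countable sets, by which the constructions below may be made measurably in the conditioning data.

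\begin{proposition}\label{prop:coords}
Fix a vertex $v$. Given $\CB$, the variables $x_{vS}$, for $v\notin S$, are independent. If $v\notin T$, then $x_T$ is a function of the $j+1$ variables $x_{vS}$ with $S\subset T$, and is independent of any $j$ of them.
\end{proposition}

\begin{proof}
Let $L$ be the cone with apex $v$ on the complex of low sets other than $S$ which avoid $v$. It retracts onto $v\partial S$, which is its intersection with $vS$. So $\CF(vS)$ and $\CF(L)$ are conditionally independent given $\CF(v\partial S)$. Conditioning further on $\CF(S)\subset\CF(vS)$, we find that $\CF(vS)$ and $\CF(L\cup S)$ are conditionally independent given $\beta_{vS}$. As $L\cup S$ contains all low sets and all the other $vS'$, the first claim follows.

That $x_T$ is such a function is Proposition~\ref{prop:structured}. The last claim is the first one, with a vertex of $T$ as the apex.
\end{proof}

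We refer to the $x_{vS}$ as \emph{$v$-coordinates} for the system $x=(x_R)$. An \emph{$S$-resampling} of $x$ is a copy $x'$ which is conditionally independent of $x$, given $\CB$ and all $x_R$ with $R\not\supset S$. By Proposition~\ref{prop:coords}, it is obtained by resampling the single coordinate $x_{vS}$, for any choice of $v\notin S$.

\begin{proposition}\label{prop:pair}
Let $T$ and $T'$ be distinct sets containing $S$. Under $S$-resampling, $x'_T$ is a function of $x_T$, $x_{T'}$ and $x'_{T'}$.
\end{proposition}

\begin{proof}
Let $D$ be the union of the complexes $T$ and $T'$, and let $\partial D$ consist of its members which do not contain $S$. Take new vertices $w,w'$, and put $\CY=\CF(D)\cap\CF(w\partial D)$.

The double cone $ww'\partial D$ retracts onto each of $w\partial D$ and $w'\partial D$. So an $\CF(D)$-measurable function has the same conditional expectation on $\CF(w\partial D)$ as on $\CF(w'\partial D)$. The cone $w'D$ retracts onto $D$, by sending $w'$ into $S$, so $\CF(wD)$ and $\CF(w'D)$ are conditionally independent given $\CF(D)$. As in Proposition~\ref{prop:structured}, it follows that $\CF(D)$ and $\CF(w\partial D)$ are conditionally independent given $\CY$.

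Let $M$ be obtained from $w\partial D$ by adding all low sets other than $S$. The sets added lie outside $D$, and their boundaries lie in $M$. So by $(*)$, $\CF(D)$ and $\CF(M)$ are also conditionally independent given $\CY$. Now $x_{T'}$ and the labels on $M$ determine $x_{wS}$, by Proposition~\ref{prop:structured} applied inside $wT'$. They then determine $x_T$, by the same proposition applied inside $wT$. By conditional independence, $x_T$ is therefore a function of $x_{T'}$ and of a variable $y$ generating $\CY$.

By replacement, $y$ is a function of $x_T$ and $x_{T'}$. By replacement again, it is a function of the $x_R$ with $R\in w\partial D$. None of these sets contains $S$, so $y$ is unchanged by $S$-resampling. Thus $x'_T$ is a function of $x'_{T'}$ and $y(x_T,x_{T'})$.
\end{proof}

For $S\subset T$ and $v\notin T$ we may accordingly write
\[
x'_T=\tau_{S,v}(x_T),
\]
where the map $\tau_{S,v}\colon X_T\to X_T$ depends on the pair $(x_{vS},x'_{vS})$. By Proposition~\ref{prop:coords}, each of $x_T$ and $x'_T$ is independent of this pair. So $\tau_{S,v}$ almost surely preserves the measure, and by the symmetry between $x$ and $x'$ it is invertible. It is thus a random element of the group $\mathrm{Aut}(X_T)$, which is a closed subgroup of the unitary group of $L^2(X_T)$. Let $A_{S,v}$ be the closed subgroup generated by the support of its distribution.

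\begin{proposition}\label{prop:group}
The groups $A_{S,v}$ are all equal to one compact abelian group $A_T$, which depends only on $\beta_T$. Up to null sets, $X_T$ is an $A_T$-torsor with its invariant measure.
\end{proposition}

\begin{proof}
We first show that $A_{S_1,v_1}$ and $A_{S_2,v_2}$ commute when $S_1\ne S_2$. Use $w$-coordinates for a new vertex $w$. Let $x^1$, $x^2$ and $x^{12}$ be obtained by resampling the coordinate at $S_1$, that at $S_2$, and both. The variable at $v_1S_1$ does not involve the coordinate at $S_2$, and symmetrically. So the maps $\tau_i$ determined by the pairs $(x_{v_iS_i},x^i_{v_iS_i})$ satisfy
\[
\tau_1\tau_2(x_T)=x^{12}_T=\tau_2\tau_1(x_T).
\]
Since $j\ge2$, the set $T$ has a third facet $S_3$. Each variable in the list
\[
x^1_{v_1S_1},\quad x^2_{v_2S_2},\quad x_T,\quad x_{v_1S_1},\quad x_{v_2S_2}
\]
involves a coordinate which the later ones do not; for $x_T$ it is the coordinate at $S_3$. By Proposition~\ref{prop:coords} the five are therefore independent. So $\tau_1$ and $\tau_2$ are independent and almost surely commute, and hence the two groups commute.

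The variables $x_T$ and $x'_T$ are independent, as one sees by taking the apex in $T\setminus S$. It follows that $A_{S,v}$ acts ergodically. Let $\psi$ be a bounded function of $(x_{vS},x'_{vS})$, and consider the operator $U_\psi f=\E[\psi\cdot(f\circ\tau_{S,v})]$ on $L^2(X_T)$. The same independence gives
\[
|\langle U_\psi f,g\rangle|\le\|\psi\|_\infty\|f\|_1\|g\|_1 ,
\]
so $U_\psi$ has a bounded integral kernel and is compact. No non-zero vector is annihilated by all the $U_\psi$. Hence the finite-dimensional eigenspaces of the operators $U_\psi^*U_\psi$, for non-zero eigenvalues, span a dense subspace. The centraliser of $A_{S,v}$ in $\mathrm{Aut}(X_T)$ preserves each of them, and so is compact. Each of our groups lies in the centraliser of another, so all are compact.

Take three of the groups, $A_1$, $A_2$ and $A_3$, belonging to distinct facets. Their product is a compact group acting ergodically. So $X_T$ is, up to null sets, a homogeneous space for it~\cite{Mackey}, and each $A_i$, being compact and ergodic, acts transitively on that space. Given $a_1\in A_1$, choose $a_2\in A_2$ agreeing with it at one point. Both commute with the transitive group $A_3$, so $a_1=a_2$. Thus $A_1=A_2$, and this group is abelian and acts simply transitively.

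Finally, $A_{S,v}$ is determined by the labels on the low subsets of $vT$. By $(*)$, these data for two different $v$ are conditionally independent given $\beta_T$. Since they give the same group, it depends only on $\beta_T$.
\end{proof}

Call a measurable function $\chi\colon X_T\to\T$ \emph{affine} if $\chi\circ a-\chi$ is constant for every $a\in A_T$. The affine functions modulo constants form a countable group $\Lambda_T$, namely the dual of $A_T$. It remains to assemble such functions into a cochain to which (S3) applies.

\begin{proposition}\label{prop:free}
In a saturated law every non-empty finite set is free.
\end{proposition}

\begin{proof}
By Proposition~\ref{prop:edges} and induction, it suffices to show in the situation above that $\Lambda_T=0$ almost surely. For then $X_T$ is a point, and $\CG_T=\CF(\partial T)$.

For a function $\chi$ on $X_T$ and a facet $S\subset T$, put
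\[
\nabla_S\chi=[T:S]\,\big(\chi(x'_T)-\chi(x_T)\big),
\]
where $x'$ is an $S$-resampling and $[T:S]$ is the incidence sign. An affine function is determined up to a constant by $\nabla_S\chi$.

Let $\chi$ be affine and $v\notin T$. Then $\nabla_S\chi$ depends only on $(x_{vS},x'_{vS})$. In other words, when $\chi(x_T)$ is written in $v$-coordinates, its increment in each variable does not depend on the other variables. By Fubini's theorem it is a sum of functions of one variable each. So there are functions $\chi_R$, for the facets $R$ of $vT$, with $\chi_T=\chi$ and
\begin{equation}\label{eq:sphere}
\sum_R\,[vT:R]\,\chi_R(x_R)=\text{constant}.
\end{equation}
Resampling \eqref{eq:sphere} at $S=R\cap R'$ gives $\nabla_S\chi_R=\nabla_S\chi_{R'}$ for any two facets $R$ and $R'$. In particular $\nabla_S\chi_{vS}$ is a function of $(x_T,x'_T)$. This is the pair which determines the random translation of $X_{vS}$, so $\chi_{vS}$ is affine too.

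Whenever $R\cap R'=S$, we thus have an isomorphism $t_{R,R'}\colon\Lambda_R\to\Lambda_{R'}$, characterised by the preservation of $\nabla_S$. Consider the graph in which such $R$ and $R'$ are adjacent. A triangle in it consists either of three sets containing a common $S$, or of three facets of a set of size $j+2$. The composite of the isomorphisms around a triangle is the identity, by the characterisation in the first case and by \eqref{eq:sphere} in the second. On any finite vertex set the graph is the $1$-skeleton of a hypersimplex, a convex polytope whose $2$-faces are triangles. So composition along paths defines $t_{R,R'}$ consistently for all $R$ and $R'$. It depends only on the labels of the low subsets of $R\cup R'$.

If $R$, $R'$ and $R''$ are disjoint, then $t_{R,R'}=t_{R'',R'}t_{R,R''}$. By $(*)$, the two sides are conditionally independent given $\beta_R$ and $\beta_{R'}$. So $t_{R,R'}$ depends only on $\beta_R$ and $\beta_{R'}$, and by exchangeability it is given by the same function $t(\beta_R,\beta_{R'})$ for all disjoint pairs.

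Suppose that $\Lambda_R\ne0$ with positive probability. As the law is dissociated, Fubini's theorem lets us fix a typical value $\beta$ of $\beta_R$ and a non-zero element of the corresponding group. Transport this element by $t(\beta,\beta_T)$, and choose representatives measurably. We obtain a $j$-cochain $\chi$ which is almost surely a non-constant affine function on $X_T$, and whose values on adjacent sets correspond under $t$. By \eqref{eq:sphere}, the cochain $\omega=\delta\chi$ depends only on the labels of low sets.

Adjoin a new first vertex $*$, and put $\gamma(T)=\omega(*T)$. Since $\delta\omega=0$, we have $\delta\gamma=\omega$. By $(*)$, the labels on the low sets containing $*$ can be generated from the labels on $\{*\}$, the labels on the other low sets, and independent noise; the noise used for $\{*\}\cup Q$ may be assigned to $Q$. Fix a typical value for the labels on $\{*\}$. Then $\gamma(T)$ becomes a function of the labels and the noise on $\partial T$, the same for all $T$, and still $\delta\gamma=\delta\chi$. By (S3), $\chi$ is $\CF(\partial T)$-measurable. So it is constant on $X_T$, which is a contradiction.
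\end{proof}

\section{Maps from $BG$ are semisimplicial}\label{sec:main}

We first prove an equivariant statement. When $W$ is finite dimensional and mod~$p$ acyclic it is a consequence of Smith's fixed point theorem, but here the action may well be free.

\begin{proposition}\label{prop:fixed}
Let $G$ act on a degreewise finite simplicial set $W$, and suppose that $|W|$ is large. Then there is an equivariant semisimplicial map $EG\to W$.
\end{proposition}

\begin{proof}
Replacing $W$ by $W\times EG$, we may suppose given an equivariant function $\pi\colon W_0\to G$. Take a unary symbol $t$ with values in $[0,1]$, and for each $k$ a $(k+1)$-ary symbol $w$ with values in $W_k$.

A point of $|W|$ is represented by a simplex $\sigma\in W_n$ and barycentric coordinates $s_0,\dots,s_n$. Cut $[0,1]$ into consecutive intervals of these lengths, and put $t(a)=\zeta_{\{a\}}$. Given $k+1$ vertices, sort them by $t$. The intervals in which they fall define an order-preserving map $[k]\to[n]$, and we let $w$ be the pullback of $\sigma$ along it. This defines a large family on $|W|$, whose laws satisfy the following closed conditions.
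\begin{itemize}[nolistsep]
\item The $t(a)$ are independent and uniform.
\item The copies of the symbols satisfy $t_g=t$ and $w_g=gw$.
\item If $t(a_0)<\dots<t(a_k)$, then $d_iw(a_0,\dots,a_k)=w(a_0,\dots,\widehat{a_i},\dots,a_k)$.
\end{itemize}
By Propositions~\ref{prop:exist} and~\ref{prop:saturated}, some saturated law $\mu$ satisfies them too.

By Proposition~\ref{prop:free}, we may generate $\mu$ one finite set at a time, obtaining the labels on $T$ as a measurable function of the labels on $\partial T$ and of $\zeta_T$. Since $\mu$ is invariant, the elements $g_a=\pi w(a)$ are uniform in $G$. We choose them first, independently, and obtain the labels on $\{a\}$ from $g_a$ and $\zeta_{\{a\}}$. By invariance again, all of these functions may be taken to be $G$-equivariant, with $G$ acting trivially on the noise: we define them when $g_{\min T}=1$, and extend by equivariance. In particular $t(a)$ depends only on $\zeta_{\{a\}}$.

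Each finite sequence of values of the $g_a$ has positive probability. So we may fix a value of the noise for which the relations listed above hold for \emph{all} choices of the $g_a$, and for which $t$ is strictly increasing on some infinite set $I\subset\N$. Each $T\subset I$ of size $k+1$ now gives an equivariant function $w_T\colon G^{k+1}\to W_k$, and these functions are compatible with faces.

There are only finitely many functions $G^{k+1}\to W_k$. By Ramsey's theorem, for any $n$ we may shrink $I$ so that $w_T$ depends only on $k$, for all $k\le n$. This gives an equivariant semisimplicial map in dimensions up to $n$, and K\"onig's lemma gives one in all dimensions.
\end{proof}

Now let $Y$ be degreewise finite, and let $f\colon BG\to\widehat Y$ be a map. Passing to a component, we may suppose $Y$ connected. Let $Y\to P$ be a map to a connected finite $p$-space. We take $P$ to be a minimal Kan complex, so that it is degreewise finite, and we represent the component of $f$ at $P$ by a simplicial map $f_P\colon BG\to P$. The homotopy pullback
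\[
Z=Y\times_PP^{\Delta^1}\times_PBG
\]
is degreewise finite. By (P2), the map $f$ gives a section of $\widehat Z\to BG$. So the free $G$-simplicial set $W=Z\times_{BG}EG$, whose quotient is $Z$, has large realisation.

Apply Proposition~\ref{prop:fixed} and divide by $G$. We obtain a semisimplicial map $BG\to Z$. Its projection to $BG$ is covered by an equivariant self-map of $EG$, and so is homotopic to the identity. Its projection to $Y$ is therefore a semisimplicial map whose composite with $Y\to P$ is homotopic to $f_P$.

The semisimplicial maps $BG\to Y$ form a profinite set. Those with the property just obtained form a closed subset, since a homotopy class of maps into $P$ is determined on a finite skeleton. As $P$ varies these subsets are non-empty and cofiltered, so they have a common point. Since $[BG,\widehat Y]=\lim\,[BG,P]$, this proves:

\begin{theorem}\label{thm:main}
Let $G$ be a finite $p$-group and $Y$ a degreewise finite simplicial set. Every map $BG\to\widehat Y$ is homotopic to one induced by a semisimplicial map $BG\to Y$.
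\end{theorem}

The next two statements follow at once, from (P4) and (P3) respectively.

\begin{corollary}
If $Y$ is degreewise finite and simply connected, then every continuous map $|BG|\to|Y|$ is homotopic to one induced by a semisimplicial map.
\end{corollary}

\begin{corollary}\label{cor:quillen}
Let $Y$ be degreewise finite. For each elementary abelian $p$-group $V$, every map $H^*Y\to H^*BV$ of unstable algebras is induced by a semisimplicial map $BV\to Y$. A class in $H^*Y$ is nilpotent if and only if its pullback along every such semisimplicial map is nilpotent.
\end{corollary}

We now return to simplicial sets which, like $\mathbb C$, are determined by a finite table.

\begin{corollary}\label{cor:cosk}
Let $Y$ be degreewise finite and $r$-coskeletal. Then $[BG,\widehat Y]$ has at most $|Y_r|^{|G|^r}$ elements. Moreover, one can decide from the $r$-truncation of $Y$ whether a given mod~$p$ cocycle represents a nilpotent class.
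\end{corollary}

\begin{proof}
A semisimplicial map $BG\to Y$ is determined by its values on the $|G|^r$ simplices of dimension $r$, and all such maps can be listed. Modulo nilpotents $H^*BV$ is a polynomial algebra, and a non-zero polynomial of degree at most $k$ has a monomial in at most $k$ variables. So for a class of degree $k$, it suffices in Corollary~\ref{cor:quillen} to test the groups $V$ of rank at most $k$.
\end{proof}

\begin{corollary}
None of $BO$, $BU$, $BPL$, $B\mathrm{Top}$ and $Q_0S^0$ is a homotopy retract of a degreewise finite coskeletal simplicial set.
\end{corollary}

\begin{proof}
By Corollary~\ref{cor:cosk}, it is enough to find infinitely many maps from $B\Z/2$ which differ in mod~$2$ cohomology. Let $\lambda$ be the canonical real line bundle. The bundles $n\lambda$ have the distinct total Stiefel--Whitney classes $(1+x)^n$, and these classes are defined on $BO$, $BPL$ and $B\mathrm{Top}$. For $BU$ we use the Chern classes of the complexifications. For $Q_0S^0\simeq B\Sigma_\infty^+$ we use the products of $n$ disjoint transpositions, whose images in $BO$ are stably the bundles $n\lambda$.
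\end{proof}

\begin{remark}
The homotopy groups of $Q_0S^0$ are finite, so its minimal Kan complex is degreewise finite. The obstruction therefore lies in coskeletality itself.
\end{remark}

\begin{remark}
Let $\CK$ be a monoidal bicategory with finitely many cells, and let $\mathrm N\CK$ be its nerve as in~\cite{BGLS}. This is degreewise finite and $4$-coskeletal. A semisimplicial map $BG\to\mathrm N\CK$ consists of objects $A_g$, morphisms $A_g\otimes A_h\to A_{gh}$, and associativity $2$-cells, not necessarily invertible, which satisfy the pentagon axiom. It is thus a $G$-graded skew monoidale without unit. Theorem~\ref{thm:main} says that these account for all maps from $BG$ to the completed classifying space of $\CK$.
\end{remark}

\begin{remark}
The finiteness of $Y$ cannot be dropped from Theorem~\ref{thm:main}: every semisimplicial map from $B\Z/2$ to an ordered triangulation of $\mathbb RP^\infty$ is constant. Nor can one ask that degeneracies be preserved. The monoid obtained by adjoining a new identity to $\Z/2$ has classifying space equivalent to $B\Z/2$, but it receives no non-trivial monoid homomorphism from $\Z/2$.
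\end{remark}

\begin{remark}
The theorem represents each homotopy class, but it does not say when two semisimplicial maps represent the same class. We leave open whether the whole space $\mathrm{Map}(BG,\widehat Y)$ has a similar description.
\end{remark}

\end{document}
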